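# WZW CHARACTERS WITHOUT NULL-PARTICLES: THE SPINON UCPF FOR ALL SIMPLY-LACED LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper we prove that the spinon Fock space of every simply-laced WZW model, including $E_8$, is counted by a Universal Chiral Partition Function with finitely many species, positive terms and no null-particles. Equivalently, the characters of the global Weyl modules of type $ADE$ are positive fermionic sums with one common quadratic form. Among simply-laced algebras this was known only in type $A$. We also show that the resulting exclusion statistics governs the asymptotics of the modified Hall–Littlewood polynomials, as proposed by Bouwknegt, Chim and Ridout.

## 1. Introduction

The spectrum of a two-dimensional conformal field theory can often be built from a few species of quasi-particles that obey Haldane's exclusion statistics [1]. The standard example is the spinon basis of the $\widehat{\mathfrak{sl}}_2$ WZW models [2]. In the characters such a basis appears as a fermionic sum, the Universal Chiral Partition Function (UCPF) [3], whose quadratic form is the matrix of statistical interactions.

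Bouwknegt, Chim and Ridout [4] proposed to describe a general WZW model by one multiplet of spinons for each fundamental weight. The character then separates into a level-dependent sum over fusion paths and the partition function of a spinon Fock space. The second factor is difficult because products of spinons satisfy relations. Building on [5], they accounted for these by composite 'null-particles'. They treated $\mathfrak{sl}_3$, $\mathfrak{sl}_4$ and $\mathfrak{so}_5$ in this way, and argued that null-particles are needed in general.

The second factor has since been identified with the character of a global Weyl module $\mathbb W_\mu$ of the current algebra [6]. Feigin and Makedonskyi found a formula for it without null-particles in type $A$ [7], and Makedonskyi treated type $C$ [8]. In types $D$ and $E$ there are sums over crystals [9], and fermionic sums whose number of variables grows with $\mu$ [10]. Statistics matrices for all simple Lie algebras were given in [11], but for a different set of quasi-particles. To our knowledge no spinon UCPF with finitely many species has been given in types $D$ and $E$, with or without null-particles.

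In this paper we prove the following. Let $\mathfrak g$ be simply-laced of rank $\ell$, with fundamental weights $\Lambda_i$ and fundamental local Weyl modules $W_i$. Put $(q)_n=\prod_{k=1}^n(1-q^k)$.

**Theorem.** *There are sets $\mathcal S_i$ of $\dim W_i$ species, weights $\omega_a$, a symmetric integer matrix $\mathbf Q$ and an integer vector $\mathbf A$ such that, for every dominant $\mu=\sum_iN_i\Lambda_i$,*

$$
\operatorname{ch}\mathbb W_\mu=\sum_{\substack{m_a\ge0\\ \sum_{a\in\mathcal S_i}m_a=N_i}}
\frac{q^{\frac12\mathbf m\cdot\mathbf Q\cdot\mathbf m-\frac12\mathbf A\cdot\mathbf m}}{\prod_a(q)_{m_a}}\;e^{\sum_am_a\omega_a}.
\tag{1.1}
$$

Every species in (1.1) is a single spinon, so there are no composites and no signs. The number of species is the least possible, since $\operatorname{ch}\mathbb W_{\Lambda_i}=\operatorname{ch}W_i/(1-q)$. The proof constructs $\mathbf Q$ by a finite recursion.

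In Section 2 we turn the character into a count of submodules, and in Section 3 we give three rules for such counts. In Section 4 we prove (1.1), up to one configuration in $E_8$, and derive the WZW characters and their exclusion statistics. Section 5 contains examples and settles that configuration, using two computations given in the appendices.

## 2. Spinon Fock spaces and quiver Grassmannians

The graded character of the local Weyl module $W_\mu$ is the modified Hall–Littlewood polynomial of [4], and $\operatorname{ch}\mathbb W_\mu=\operatorname{ch}W_\mu/\prod_i(q)_{N_i}$.

Write $i\sim j$ for neighbours in the Dynkin diagram $\Gamma$, and choose $\xi_i\in\{0,1\}$ to be different on neighbours. A *vertex* is a pair $x=(i,t)$ with $t\equiv\xi_i \pmod 2$. We call $i$ its row and $t$ its degree. All degrees may be shifted by a common integer.

A *module* is a finite-dimensional family of spaces $X_{i,t}$ with maps $X_{i,t}\to X_{j,t-1}$ for $i\sim j$, such that the composites $X_{i,t}\to X_{j,t-1}\to X_{i,t-2}$ sum to zero. These are the graded modules of the preprojective algebra. Let $S_x$ be the simple module at $x$, $I_x$ its injective hull, and $I_w=\bigoplus_xI_x^{w_x}$. We write $e_x$ for the unit vectors, $\hom=\dim\operatorname{Hom}$, $X[2]_{i,t}=X_{i,t+2}$ and

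$$
(Cv)_{i,t}=v_{i,t}+v_{i,t-2}-\sum_{j\sim i}v_{j,t-1}.
\tag{2.1}
$$

We use three known facts. First, by Happel's theorem [12], the vertices label the indecomposables in the derived category of a Dynkin quiver, and $(I_x)_{x'}=\operatorname{Hom}(x',x)^*$. Choose the quiver so that $x'$ is the projective at a node $o$. Then $\dim(I_x)_{x'}$ is zero or the coefficient of $\alpha_o$ in the positive root attached to $x$.

Except in $E_8$ we can choose $o$ with coefficient $1$ in the highest root. In $E_8$ we take the end of the long leg, $o=8$, where only the highest root has coefficient $2$. By invariance under degree shifts, *row $o$ of $I_x$ then consists of spaces of dimension at most one, apart from at most one two-dimensional space in $E_8$.*

Second, let $P_v(q)=\sum_kb_{2k}q^k$ be the Poincaré polynomial of the variety of submodules of dimension $v$ in $\bigoplus_iI_{(i,\xi_i)}^{N_i}$. Then

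$$
\operatorname{ch}W_\mu=\sum_vP_v(q)\,e^{\mu-\sum v_{i,t}\alpha_i}.
\tag{2.2}
$$

Indeed, by [9] the degree $k$ part of a weight space of $W_\mu$ is $H_{2D-2k}(\mathfrak L)$, where $\mathfrak L$ is the corresponding Lagrangian quiver variety, of dimension $D$. This is the variety of ungraded submodules of the injective module [13]. The graded submodules are the fixed points of a $\mathbb C^*$-action under which the symplectic form has weight one. This action gives a perfect decomposition of $\mathfrak L$ into affine bundles, of total dimension $D$, over the smooth projective fixed components $F$ [14]. Each component contributes $q^{\dim F}P_F(q^{-1})=P_F(q)$.

We will compute $P_v$ by counting points. For a module $M$ over $\mathbb F_q$ put

$$
Z_M=\sum_{X\subset M}\mathbf y^{\dim X}.
\tag{2.3}
$$

The recursion below involves finitely many modules and splittings, all defined over $\mathbb Q$. It therefore gives the same polynomial in $q$ in every large characteristic. By the Weil conjectures this polynomial count equals $P_v(q)$.

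Third, for modules $X,Y$ there is a natural complex [15]

$$
\bigoplus_x\operatorname{Hom}(X_x,Y_x)\to\bigoplus_{x\to x'}\operatorname{Hom}(X_x,Y_{x'})\to\bigoplus_{i,t}\operatorname{Hom}(X_{i,t},Y_{i,t-2}),
$$

with cohomology $\operatorname{Hom}(X,Y)$, $\operatorname{Ext}^1(X,Y)$ and $\operatorname{Hom}(Y,X[2])^*$. Its Euler characteristic is $\dim X\cdot C\dim Y$. Take $X'\subset I_{w'}$ and put $v=\dim X$, $v'=\dim X'$. The long exact sequence of $X'\to I_{w'}\to I_{w'}/X'$, together with $\operatorname{Hom}(X,I_x)=X_x^*$, gives

$$
\hom(X,I_{w'}/X')=v\cdot(w'-Cv')+\hom(X',X[2]),
\tag{2.4}
$$

$$
\operatorname{Ext}^1(X,I_{w'}/X')\hookrightarrow\operatorname{Hom}(X',X[2])^*.
\tag{2.5}
$$

Write $w\preceq w'$ if $(I_{w'})_{i,t-2}=0$ whenever $w_{i,t}\ne0$. If $w\preceq w'$ and $X\subset I_w$, the last term of (2.4) vanishes.

Call $M$ *good* if

$$
\hom(X,Y)=\dim X\cdot C\dim Y
\tag{2.6}
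$$

whenever $X$ is a submodule, and $Y$ a quotient, of a sum of copies of $M$. Summands of good modules are good. The module $I_w$ is good when $w\preceq w$: subtract from (2.4) the case $X'=I_{w'}$. In particular $\bigoplus_iI_{(i,\xi_i)}$ is good.

## 3. Splitting rules for quasi-particle species

Put $\left[{N\atop\mathbf m}\right]=(q)_N/\prod_a(q)_{m_a}$, where $|\mathbf m|=\sum_am_a=N$. Call a sequence $f_N=\sum_vf_N[v]\,\mathbf y^v$ *multinomial* if

$$
f_N=\sum_{|\mathbf m|=N}q^{\kappa(\mathbf m)}\left[{N\atop\mathbf m}\right]\mathbf y^{\sum_am_av_a}
\tag{3.1}
$$

for a finite set of species $a$, vectors $v_a$ and an integer-valued quadratic polynomial $\kappa$, all independent of $N$ and $q$. Call $M$ multinomial if the sequence $Z_{M^N}$ is.

**Rule 1.** *Let $f^1,\dots,f^s$ be multinomial, and let each $L_j(\mathbf n)$ be a sum of some of the entries $n_b$. If $\kappa$ is quadratic and $h$ is linear, then the following sequence is multinomial:*

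$$
\sum_{|\mathbf n|=N}\ \sum_{v^1,\dots,v^s}q^{\kappa(\mathbf n,v^1,\dots,v^s)}\left[{N\atop\mathbf n}\right]\mathbf y^{h(\mathbf n)+\sum_jv^j}\prod_jf^j_{L_j(\mathbf n)}[v^j].
\tag{3.2}
$$

To see this, insert (3.1) for $f^1$ and use the $q$-Vandermonde identity

$$
\left[{\sum_bn_b\atop\mathbf m}\right]=\sum_{m_{ba}}q^{\sum_{b>b',\,a<a'}m_{ba}m_{b'a'}}\prod_b\left[{n_b\atop (m_{ba})_a}\right],
\tag{3.3}
$$

where the matrix $m_{ba}$ has row sums $n_b$ and column sums $m_a$. Each species $b$ occurring in $L_1$ splits into species $(b,a)$. The result has the form (3.2) with one factor fewer, and we repeat.

**Rule 2.** *A good direct sum of multinomial modules is multinomial.*

The submodules of $M_1\oplus M_2$ that project onto $X\subset M_1$ and meet $M_2$ in $X'$ correspond to maps $X\to M_2/X'$. Hence

$$
Z_{M_1\oplus M_2}=\sum_{X,X'}q^{\hom(X,M_2/X')}\,\mathbf y^{\dim X+\dim X'}.
\tag{3.4}
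$$

Apply this to $M_1^N\oplus M_2^N$. The exponent is bilinear by (2.6), so Rule 1 applies.

Next fix a vertex $x$. Let $M^0$ be the largest submodule of $M$ that vanishes at $x$. Let $G$ be the submodule generated by $M_x$, and put $M^1=M/G$.

**Rule 3.** *If $M$ is good, so are $M^0$ and $M^1$. If moreover $\dim M_x=1$ and both are multinomial, then $M$ is multinomial.*

For $X'\subset(M^0)^{N'}$, any map from a module vanishing at $x$ to $M^{N'}/X'$ lands in $(M^0)^{N'}/X'$. Dually, any map from $X\supset G^N$ to a module vanishing at $x$ kills $G^N$. So the spaces of maps from submodules to quotients for $M^0$ and $M^1$ agree with those for $M$. They vanish for $X'=(M^0)^{N'}$ and for $X=G^N$. Subtracting these two cases from (2.6) proves the first claim.

Now let $\dim M_x=1$ and $E=\mathbb F_q^N$. The $x$-component of $X\subset M\otimes E$ is a subspace $U\subset E$. If $U'$ is a complement of $U$, then

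$$
G\otimes U\subset X\subset(M\otimes U)\oplus(M^0\otimes U'),
$$

and every submodule between these bounds has $x$-component $U$. Therefore

$$
Z_{M^N}=\sum_n\left[{N\atop n}\right]\mathbf y^{n\dim G}\,Z_{(M^0)^{N-n}\oplus(M^1)^n}.
\tag{3.5}
$$

Expand the last factor by (3.4), in the order shown. The exponent counts maps from a submodule of $M^{N-n}$ to a quotient of $M^n$, so it is bilinear. Rule 1 proves the second claim.

## 4. The UCPF for simply-laced WZW models

Let $o$ be the node chosen in Section 2, and put $\Gamma'=\Gamma\setminus\{o\}$. Modules with zero row $o$ are the modules of $\Gamma'$. Suppose that $X^-\subset I_w$ is generated by its row $o$. For $x$ outside that row we have $\operatorname{Hom}(X^-,S_x[2])=0$, so (2.4) and (2.5) give

$$
\operatorname{Ext}^1(S_x,I_w/X^-)=0,\qquad\hom(S_x,I_w/X^-)=(w-C\dim X^-)_x.
\tag{4.1}
$$

It follows that any map from a submodule of a $\Gamma'$-module to $I_w/X^-$ extends to the whole module. Hence *the largest $\Gamma'$-submodule of $I_w/X^-$ is an injective $\Gamma'$-module, with socle given by (4.1).*

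We now prove by induction on the rank that every $I_x$ is multinomial. Consider subquotients $M=X^+/X^-$ of $I_x$ in which $X^-$ is generated by its row $o$, and $X^+$ is the largest submodule having its own row $o$. The module $I_x$ is one of them.

If row $o$ of $M$ contains a one-dimensional space, apply Rule 3 there. The modules $M^0$ and $M^1$ are good subquotients of the same kind, with a smaller row $o$. When row $o$ has become zero, $M$ is a good injective $\Gamma'$-module. It is then multinomial by induction and Rule 2.

This process can halt early only in $E_8$, with row $8$ of $M$ reduced to one two-dimensional space. We show in Section 5.3 that such an $M$ is multinomial too, which completes the induction.

Finally apply (3.4) to $\bigoplus_iI_{(i,\xi_i)}^{N_i}$. The exponent is again bilinear, so (2.2) becomes a sum of products $\prod_i\left[{N_i\atop\mathbf m^{(i)}}\right]$ with a quadratic power of $q$. Dividing by $\prod_i(q)_{N_i}$ gives (1.1). Setting $\mu=\Lambda_i$ and $q=1$ shows that $|\mathcal S_i|=\dim W_i$.

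By [6], the integrable characters at any level $k$ are

$$
\operatorname{ch}_\lambda=\sum_\mu M^{(k)}_{\lambda\mu}(q)\operatorname{ch}\mathbb W_\mu,
\tag{4.2}
$$

where $M^{(k)}_{\lambda\mu}$ is a level-restricted Kostka polynomial. Thus the same spinons, without null-particles, serve at every level and in every sector.

At level one we can say more. The Gauss integral of Cherednik [16], written in terms of Weyl modules [17], states that for dominant $\nu$

$$
\frac{\sum_\gamma q^{|\gamma|^2/2}e^\gamma}{(q)_\infty^\ell}\,\operatorname{ch}W_\nu=\sum_\mu q^{|\mu-\nu|^2/2}\operatorname{ch}\mathbb W_\mu.
\tag{4.3}
$$

Here $\gamma$ runs over all weights and $\mu$ over the dominant ones. Write $i(a)=i$ for $a\in\mathcal S_i$, and define

$$
G_{ab}=(\Lambda_{i(a)},\Lambda_{i(b)})+Q_{ab},\qquad
\mathcal Z(z)=\sum_{\mathbf m}\frac{q^{\frac12\mathbf m\cdot\mathbf G\cdot\mathbf m-\frac12\mathbf A\cdot\mathbf m}}{\prod_a(q)_{m_a}}\prod_a\bigl(z_{i(a)}e^{\omega_a}\bigr)^{m_a}.
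\tag{4.4}
$$

The case $\nu=0$ of (4.3) shows that each level-one character is the UCPF $\mathcal Z(1)$, with $\sum_am_a\Lambda_{i(a)}$ restricted to one class modulo the root lattice. For general $\nu$ we obtain

$$
\operatorname{ch}W_\nu=q^{|\nu|^2/2}\,\frac{\mathcal Z(z)}{\mathcal Z(1)},\qquad z_i=q^{-(\nu,\Lambda_i)}.
\tag{4.5}
$$

We turn to the exclusion statistics. Evaluate the $e^{\omega_a}$ at a real magnetic field. The one-particle partition functions $\lambda_a$ of Haldane's gas [1], and the combinations $\zeta_i$ of [4], are determined by

$$
\frac{\lambda_a-1}{\lambda_a}\prod_b\lambda_b^{G_{ab}}=z_{i(a)}e^{\omega_a},\qquad
\zeta_i=\prod_a\lambda_a^{(\Lambda_i,\Lambda_{i(a)})}.
\tag{4.6}
$$

Put $q=e^{-\epsilon}$ and $\mathbf s=\epsilon\mathbf m$. Up to an error $O(\epsilon\log\epsilon^{-1}+\epsilon|\mathbf s|)$, the logarithm of a term of (4.4), multiplied by $\epsilon$, is

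$$
\Psi(\mathbf s)=-\tfrac12\mathbf s\cdot\mathbf G\cdot\mathbf s+\sum_a\Bigl(s_a\log(z_{i(a)}e^{\omega_a})+\tfrac{\pi^2}6-\mathrm{Li}_2(e^{-s_a})\Bigr).
$$

Nothing cancels in (1.1), and its left side has no negative powers of $q$. So $\mathbf Q$ is nonnegative on the positive orthant, and $\mathbf s\cdot\mathbf G\cdot\mathbf s\ge c|\mathbf s|^2$ there for some $c>0$. By Laplace's method $\epsilon\log\mathcal Z\to\max\Psi$, and the normalized terms concentrate on the maximizers.

The maximizers are interior, because $\partial_a\Psi\to+\infty$ as $s_a\to0$. They therefore solve (4.6) with $\lambda_a=e^{s_a}$. We call these solutions *dominant*.

Let $\epsilon\nu\to\hat\nu=\sum_i\hat\nu_i\Lambda_i$ and put $z_i(t)=e^{t(\hat\nu,\Lambda_i)}$. The function $\max\Psi$ is convex in $t$, and $\sum_i\hat\nu_i\log\zeta_i$ at any dominant solution is a subgradient. Thus (4.5) gives

$$
\lim_{\epsilon\to0}\epsilon\log\bigl(q^{-|\nu|^2/2}\operatorname{ch}W_\nu\bigr)=\int_0^1\sum_i\hat\nu_i\log\zeta_i(z(t))\,dt,
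\tag{4.7}
$$

with the $\zeta_i$ evaluated at dominant solutions. This is a precise form of the asymptotic factorization conjectured in Section 4 of [4].

Now keep $\nu=\sum_i\nu_i\Lambda_i$ fixed, and regard the terms of $\mathcal Z(1)$ as a probability distribution, with $\lambda_a=q^{-m_a}$. By (4.5), the mean of $\prod_i\zeta_i^{\nu_i}$ tends to $\prod_i(\operatorname{ch}W_i|_{q=1})^{\nu_i}$. The variance of each $\zeta_i$ therefore tends to zero. Hence at $z=1$ there is a dominant solution with $\zeta_i=\operatorname{ch}W_i|_{q=1}$.

In zero field a critical value of $\Psi$ equals $\sum_aL(1-\lambda_a^{-1})$, where $L$ is Rogers' dilogarithm. Also $\epsilon\log\mathcal Z(1)\to\ell\pi^2/6$ by (4.3). This solution therefore satisfies

$$
\zeta_i=\dim W_i,\qquad\frac6{\pi^2}\sum_aL(1-\lambda_a^{-1})=\ell.
\tag{4.8}
$$

These are the two identities that were checked in [4] in examples.

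## 5. Examples

### 5.1. Minuscule spinons

If $\Lambda_i$ is minuscule, all components of $I=I_{(i,\xi_i)}$ have dimension at most one. Rule 3 can then be applied at every vertex, in any fixed order. The species are the submodules $X_a\subset I$, ordered lexicographically by their dimension vectors, and

$$
\operatorname{ch}\mathbb W_{N\Lambda_i}=\sum_{|\mathbf m|=N}\frac{q^{\sum_{a<b}h_{ab}m_am_b}}{\prod_a(q)_{m_a}}\,e^{\sum_am_a\omega_a}.
\tag{5.1}
$$

Here $h_{ab}=\hom(X_a,I/X_b)$ is the number of connected components of $\operatorname{supp}X_a\setminus\operatorname{supp}X_b$. This covers the vector and spinors of $\mathfrak{so}_{2n}$, the $\mathbf{27}$ of $E_6$ and the $\mathbf{56}$ of $E_7$. For the vector there is just one nonzero $h_{ab}$, which accounts for the quadric relation.

### 5.2. $\mathfrak{so}_8$

The central node has $W_2=\mathbf{28}\oplus\mathbf 1$. Row $1$ of its injective module contains two one-dimensional spaces. Applying Rule 3 at both leaves four injective modules of $\mathfrak{sl}_4$, corresponding to $\mathbf 6$, $\mathbf 1$, $\mathbf 4\otimes\bar{\mathbf 4}$ and $\mathbf 6$. Together they give $6+1+16+6=29$ species. The full UCPF has $29+3\cdot8=53$ species.

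### 5.3. $E_8$

We label the diagram by the chain $1,3,4,5,6,7,8$, with $2$ attached to $4$. Let $M=X^+/X^-$ be a good subquotient of an indecomposable injective $I$, as in Section 4, whose row $8$ is a single two-dimensional space $M_x$. Shift degrees so that $x=(8,9)$. The induction has already been completed for $E_7$.

The $E_7$-module freely generated at $(7,8)$ is the minuscule module $I_{(7,-8)}$. It is one-dimensional at each of the following 27 vertices, and all arrows between them are nonzero.

$$
\begin{array}{c|ccccccccc}
\text{degree}&\pm8&\pm7&\pm6&\pm5&\pm4&\pm3&\pm2&\pm1&0\\ \hline
\text{rows}&7&6&5&4&2,3&1,4&3,5&4,6&2,5,7
\end{array}
\tag{5.2}
$$

The arrows make these vertices a poset $\mathcal H$. Its only three pairwise incomparable elements are $(2,0)$, $(5,0)$ and $(7,0)$. Indeed, $(5,0)$ is comparable with every vertex of nonzero degree, and the remaining vertices form two chains, with rows $7,6,5,4,3,1,3,4,2,4,\dots$ and $2,4,5,6,7,6,\dots$. Each vertex of nonzero degree lies above, or below, at least two of the three.

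The submodule $G$ generated by $M_x$ is supported on $\{x\}\cup\mathcal H$. Each component $G_{x'}$ is a quotient of $M_x$, and the kernels increase as $x'$ moves down $\mathcal H$.

*Suppose that at most two distinct lines occur among these kernels.* Then a rank-one projection of $M_x$ preserves all of them, and so defines an endomorphism of $G$. By (4.1) it extends to a map $M\to I/X^-$. The image lies in $M$ by the maximality of $X^+$.

Fitting's lemma now splits $M$ into two summands, each one-dimensional at $x$. Applying Rule 3 to them produces summands of the injective $E_7$-modules $M^0$ and $M^1$. So $M$ is multinomial by Rules 2 and 3.

*Suppose instead that three distinct lines occur.* They must occur at incomparable vertices, so they are the kernels $l_j$ at $(j,0)$, for $j=2,5,7$. The kernel is then zero in positive degrees and all of $M_x$ in negative degrees.

Let $E=\mathbb F_q^N$. For a subspace $U\subset M_x\otimes E$ put

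$$
d=\dim U,\qquad c_j=\dim U\cap(l_j\otimes E),\qquad k_j=d-c_j.
$$

The submodule generated by $U$ has dimension $d\mathbf 1_T+\sum_jk_je_{j,0}$, where $T$ consists of $x$ and the vertices of positive degree in $\mathcal H$. By Section 4, the submodules of $M\otimes E$ with $x$-component $U$ correspond to the submodules of an injective $E_7$-module $F(U)$.

From (5.2), on the rows of $E_7$ we have $-C\mathbf 1_T=\sum_je_{j,2}-e_{4,1}-e_{6,1}$. So by (4.1) the socle of $F(U)$ is

$$
N\sigma+\sum_j(c_je_{j,2}-k_je_{j,0})+(k_2+k_5-d)e_{4,1}+(k_5+k_7-d)e_{6,1},
\tag{5.3}
$$

where $\sigma$ is the socle of $M^0$.

We claim that $\sigma=\sum_je_{j,0}$. Taking $N=1$ and $U=M_x$ in (5.3) shows that $\sigma\ge\sum_je_{j,0}$. The row sums of $\sigma$ are the $E_7$ Dynkin labels of the weight attached to $X^-$ by (2.2). That weight has squared length at most $|\Lambda_4|^2=30$. In $E_7$ we have $|\Lambda_2+\Lambda_5+\Lambda_7|^2=59/2$, and adding a nonzero dominant weight increases this by at least $3/2$. The claim follows.

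To count submodules of $F(U)$ we use Nakajima's twisted product [14] for $E_7$. Let $\mathcal T$ be the quantum torus with basis $[w,v]$ and product

$$
[w,v][w',v']=q^{\beta}[w+w',v+v'],\qquad\beta=v\cdot(w'-Cv')+\sum_{i,t}w_{i,t}v'_{i,t-2}.
\tag{5.4}
$$

We read $[w,v]$ as $\mathbf y^v$, and call an element multinomial if its sequence of powers is. Put $\chi(w)=\sum_{X\subset I_w}[w,\dim X]$. By (2.4) and (3.4), $\chi(w)\chi(w')=\chi(w+w')$ whenever $w\preceq w'$. Define

$$
P_j=\chi(e_{j,0}),\quad P'_j=\chi(e_{j,2}),\quad R_i=\chi(e_{i,1}),\quad\eta_j=[Ce_{j,0},e_{j,0}],\quad K_j=\eta_j\prod_{i\sim j}R_i.
$$

The elements $P_j,P'_j,R_i$ are multinomial by induction. They all commute, apart from $P_j$ with $P'_j$, because $\preceq$ holds in both directions. Multiplying $[w,v]$ by $\eta_j$ on the left or on the right gives $\beta=w_{j,0}$ or $\beta=w_{j,2}$ respectively. Hence $K_jP_j=qP_jK_j$ and $P'_jK_j=qK_jP'_j$, while $\eta_j$ commutes with all the other elements listed.

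In Appendix A we prove that

$$
P_jP'_j=\rho_j+K_j,\qquad P'_jP_j=\rho_j+qK_j,
\tag{5.5}
$$

where the first equation defines $\rho_j$. It follows that $\rho_j$ commutes with $P_j$, $P'_j$ and $K_j$. We also prove there that *$\rho_7$ is multinomial*.

In the skew field of fractions of $\mathcal T$ put $u_j=\rho_jK_j^{-1}$. Then $P'_j=P_j^{-1}K_j(1+u_j)$ and $P_ju_j=qu_jP_j$. Writing $(-u;q)_b=\prod_{i<b}(1+q^iu)$ and dropping the index $j$, we find

$$
P'^{\,b}P^c=q^{bc-\binom b2}P^{c-b}K^b\,(-q^{-c}u;q)_b.
\tag{5.6}
$$

Let $\Phi(U)$ be the count of submodules of $F(U)$, with dimensions shifted by $\sum_jk_je_{j,0}$. It is obtained by writing $\chi$ of (5.3) as a product in order of increasing degree, and inserting $q^{-\binom{k_j}2}\eta_j^{k_j}$ between the $P$'s and the $P'$'s. Using (5.6) with $c=0$,

$$
\begin{aligned}
\Phi(U)&=(R_4R_6)^{-d}\prod_jq^{-\binom{k_j}2}P_j^{N-k_j}K_j^{k_j}P_j'^{\,c_j}\\
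&=(R_4R_6)^{-d}\prod_jq^{-\binom d2}P_j^{N-d}K_j^d\,(-u_j;q)_{c_j}.
\end{aligned}
\tag{5.7}
$$

Only the last factors depend on more than $d$. In Appendix B we show that

$$
\begin{aligned}
\sum_{\dim U=d}\ \prod_j(-u_j;q)_{c_j}=\sum{}&\left[{N\atop p',r_2,r_5,r_7,p}\right]q^{(p+r_5)(p'+r_5+r_7)+r_2r_5+\binom{r_7}2}\\
&\times(-u_2;q)_{p+r_2}\,(-q^{-p'-r_5}u_5;q)_{p+r_5}\,u_7^{r_7}(-u_7;q)_p.
\end{aligned}
\tag{5.8}
$$

The sum runs over nonnegative integers with $p'+r_2+r_5+r_7+p=N$ and $2p+r_2+r_5+r_7=d$. In particular $N-d=p'-p$, so (5.6) converts each product in (5.8) back into powers of $P_j$ and $P'_j$. The powers of $K_j$ left over are $K_j^{d-p-r_j}$. Combined with $(R_4R_6)^{-d}$, they give $R_4^{r_7}R_6^{r_2}$ and powers of the $\eta_j$. We arrive at

$$
\begin{aligned}
Z_{M^N}=\sum{}&q^{\kappa}\left[{N\atop p',r_2,r_5,r_7,p}\right]\mathbf y^{d\mathbf 1_T}\;
P_2^{p'+r_2}P_2'^{\,p+r_2}\;P_5'^{\,p+r_5}P_5^{p'+r_5}\\
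&\times P_7^{p'}P_7'^{\,p}\,\rho_7^{r_7}\;R_4^{r_7}R_6^{r_2}\prod_j\eta_j^{d-p-r_j},
\end{aligned}
\tag{5.9}
$$

with $\kappa$ quadratic in the five summation variables. This has the form (3.2), so $M$ is multinomial. The proof of (1.1) is complete.

## 6. Conclusions

We have shown that the relations among spinons in a simply-laced WZW model can be absorbed entirely into the matrix of statistical interactions. The null-particles of [4] are thus a feature of a particular presentation of the characters. At level one the result is a UCPF of physical particles alone, whose thermodynamics reproduces the modified Hall–Littlewood polynomials and the central charge. At higher level our result concerns the spinon factor in (4.2); we have not addressed the pseudo-particle form of the Kostka polynomials.

Together with [7,8], formula (1.1) leaves open the types $B_n$ with $n\ge3$, $F_4$ and $G_2$, to which (2.2) does not apply. It would also be useful to have a closed form for $\mathbf Q$ beyond the minuscule case, and a monomial basis of $\mathbb W_\mu$ that realizes (1.1).

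## Appendix A. The elements $\rho_j$

Relation (5.5) is the first case of Nakajima's deformed $T$-system [18]. We derive it in our normalization by counting submodules of an extension, in the manner of [19].

Put $I=I_{(j,0)}$, $I'=I_{(j,2)}$ and $S=S_{(j,0)}$, so that $I'[2]=I$. Take $X\subset I$ and $X'\subset I'$. By (3.4) this pair has weight $q^{\hom(X',I/X)}$ in $P_jP'_j$. By (2.4) and (5.4), its weight in $P'_jP_j$ has the additional exponent

$$
\dim X_{j,0}-\hom(X,X'[2]).
$$

Every map $X\to I$ is a multiple of the inclusion, so this exponent is $1$ if $X\not\subset X'[2]$ and $0$ otherwise. Thus $(P'_jP_j-P_jP'_j)/(q-1)$ counts the pairs with $X\not\subset X'[2]$, each with weight $q^{\hom(X',I/X)}$. For these pairs $X\supset S$ and $X'\subset\operatorname{rad}I'$.

The injective resolution of $S$ gives a non-split sequence

$$
0\to I/S\to\bigoplus_{i\sim j}I_{(i,1)}\to\operatorname{rad}I'\to0.
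\tag{A.1}
$$

A pair $(X/S,X')$ comes from $q^{\hom(X',I/X)}$ submodules of the middle term if the induced class in $\operatorname{Ext}^1(X',I/X)$ vanishes, and from none otherwise. By (2.5) and naturality, this class vanishes exactly when the restriction map

$$
\operatorname{Hom}(X,X'[2])\to\operatorname{Hom}\bigl(S,(\operatorname{rad}I')[2]\bigr)\cong\mathbb F_q
$$

is zero, that is, when $X\not\subset X'[2]$. The count is therefore $K_j$, which proves (5.5).

It remains to show that $\rho_7$ is multinomial. By (5.2), all components of $I_{(7,0)}$ and $I_{(7,2)}$ have dimension at most one. Let $D=X^+/X^-$ be obtained from one of them, $I_w$, by repeated steps $M\mapsto M^0$ or $M\mapsto M^1$. Call

$$
A=\sum_{X^-\subset X\subset X^+}[w,\dim X]
$$

a *face* of $\chi(w)$, with support that of $D$. Put $\gamma=(w,\dim X^-)$. If $v,v'$ are dimension vectors of submodules of $D$, the proof of Rule 3 gives

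$$
\beta(\gamma+v,\gamma+v')=v\cdot C(\dim D-v').
\tag{A.2}
$$

So $A^N$ counts the submodules of $D^N$, and $A$ is multinomial by Rule 3. At any vertex of its support, $A$ splits into two faces $A_0+A_1$. Comparing $A^2$ with (3.5) gives $A_1A_0=qA_0A_1$.

For a face $A$ of $P_7$ and a face $B$ of $P'_7$, define

$$
\rho(A,B)=\frac{qAB-BA}{q-1}.
$$

We prove by induction on the sizes of the supports that *$\rho(A,B)$ is multinomial whenever it commutes with $A$ and $B$*. This applies to $\rho_7=\rho(P_7,P'_7)$.

If the supports are equal, the two modules have the same dimension vectors of submodules. Setting $v=0$ or $v'=0$ in (A.2), and in its analogue for the base point $\gamma'$ of $B$, gives

$$
\beta(\gamma+v,\gamma'+v')=\beta(\gamma,\gamma')+v\cdot C(\dim D-v'),
$$

and likewise with $\gamma$ and $\gamma'$ exchanged. Hence $BA=q^cAB$ for an integer $c$ independent of $q$. Either $\rho(A,B)=0$, or $AB$ commutes with $A$. In the second case $c=0$ and $\rho(A,B)^N=A^NB^N$, which is multinomial by Rule 1.

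Otherwise some vertex lies in just one of the supports, say that of $A$. Split $A=A_0+A_1$ there, and put $\rho^{(a)}=\rho(A_a,B)$. Separating terms by their dimension at that vertex shows that $\rho^{(a)}$ commutes with $A_a$ and with $B$. So both $\rho^{(a)}$ are multinomial by induction.

Let $\partial_n(Z)=BZ-q^nZB$. From $\partial_1A_a=(1-q)\rho^{(a)}$ we get

$$
\partial_1\partial_2(A_aA_b)=(1-q)(1-q^2)\,\rho^{(a)}\rho^{(b)}.
$$

The relation $A_1A_0=qA_0A_1$ therefore implies $\rho^{(1)}\rho^{(0)}=q\rho^{(0)}\rho^{(1)}$. The $q$-binomial theorem and Rule 1 show that $\rho^{(0)}+\rho^{(1)}$ is multinomial. If the vertex lies in the support of $B$ instead, the same argument works with $\partial_n(Z)=ZA-q^nAZ$.

## Appendix B. Proof of (5.8)

We use $(-u;q)_c=\sum_{Z\subset\mathbb F_q^c}q^{\binom{\dim Z}2}u^{\dim Z}$. Summing this over all linear maps $f:\mathbb F_q^b\to\mathbb F_q^c$ gives

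$$
\sum_f(-u;q)_{\dim\ker f}=q^{bc}(-q^{-c}u;q)_b.
\tag{B.1}
$$

Expand the factor $j=7$ as a sum over subspaces $Z\subset E$ with $l_7\otimes Z\subset U$. Fix $Z$, of dimension $z$, and a complement $E'$, of dimension $n=N-z$. Then

$$
(M_x\otimes E)/(l_7\otimes Z)=V_2\oplus V_0\oplus V_5,
$$

where $V_j=l_j\otimes E'$ and $V_0=(M_x/l_7)\otimes Z$. For the image $\bar U$ of $U$ we have $c_j=\dim\bar U\cap(V_j\oplus V_0)$, for $j=2,5$.

The space $\bar U$ is specified by three data:

- its intersection $U_2$ with $V_2$, of dimension $d_2$;
- its projection $B$ to $V_0\oplus V_5$, with $\dim B\cap V_0=d_0$ and $\dim B=d_0+d_5$;
- an arbitrary linear map $f:B\to V_2/U_2$.

Then $c_2=d_0+d_2$, $c_5=\dim\ker f$ and $d=z+d_0+d_2+d_5$. By (B.1), the left side of (5.8) is

$$
\sum\left[{N\atop z}\right]\left[{n\atop d_2}\right]\left[{n\atop d_5}\right]\left[{z\atop d_0}\right]
q^{\binom z2+d_5(z-d_0)+(d_0+d_5)(n-d_2)}\,u_7^z\,(-u_2;q)_{d_0+d_2}\,(-q^{d_2-n}u_5;q)_{d_0+d_5}.
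$$

Now insert

$$
\left[{n\atop d_2}\right]\left[{n\atop d_5}\right]=\sum_tq^{r_2r_5}\left[{n\atop t,r_2,r_5,p'}\right],\qquad r_j=d_j-t,
$$

and put $p=t+d_0$ and $r_7=z-d_0$. Then $n-d_2=p'+r_5$ and $d_0+d_j=p+r_j$ for $j=2,5$. Moreover

$$
\binom z2+d_5(z-d_0)=\binom{r_7}2+r_7(p+r_5)+\binom{d_0}2.
$$

The multinomial coefficients combine to $\left[{N\atop p',r_2,r_5,r_7,p}\right]\left[{p\atop d_0}\right]$. The sum over $d_0$ at fixed $p$ is $(-u_7;q)_p$, and (5.8) follows.
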